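\documentclass[fleqn,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\EXP}{\textsc{ExpTime}}
\newcommand{\PSP}{\textsc{PSpace}}
\newcommand{\push}{\mathrm{push}}
\newcommand{\pop}{\mathrm{pop}}
\newcommand{\rew}{\mathrm{rew}}
\newcommand{\coll}{\mathrm{collapse}}
\newcommand{\op}{\mathit{op}}
\DeclareMathOperator{\old}{old}
\DeclareMathOperator{\age}{age}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Playing Muller Games on a Stack at No Extra Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
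Is a Muller game on a pushdown graph harder to solve than a parity game?
The reduction to parity games by latest appearance records gives upper
bounds that lie one exponential above the known lower bounds. We close
this gap. Muller games are \EXP-complete on pushdown graphs,
$n$-\EXP-complete on collapsible pushdown graphs of order $n$, and
\PSP-complete on one-counter graphs, even if the winning condition is
given by a Boolean circuit. The same holds for Rabin, Streett, and
Emerson--Lei conditions.
\end{abstract}

\section{Introduction}

A pushdown game is played by two players on the configuration graph of a
pushdown automaton. Such games model recursive programs that interact
with an environment, and their higher-order versions model functional
programs. For parity conditions, the complexity of determining the winner
is known exactly: the problem is \EXP-complete for pushdown automata
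\cite{Wal01}, $n$-\EXP-complete for collapsible pushdown automata of order
$n$ \cite{HMOS08,BCHMOS21}, and \PSP-complete for one-counter automata
\cite{Ser06,JS07}.

Specifications, however, are rarely written as parity conditions. Strong
fairness is a Streett condition, a specification that combines assumptions
and guarantees is an Emerson--Lei condition, and deterministic
$\omega$-context-free languages are classically defined by Muller
acceptance \cite{CG78}. All of these are Muller conditions: the winner
depends on the set of colors that occur infinitely often. We ask what it
costs to solve pushdown games with such conditions.

The standard method is to take the product with the latest appearance
record (LAR), which turns a Muller condition over $k$ colors into a parity
condition. This multiplies the number of control states by about $k!$.
The algorithms for pushdown parity games are exponential in the number of
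control states, so the result is a doubly exponential algorithm. The same
exponential is lost at every order and for one-counter games. We know of
no better upper bound in the literature, while the known lower bounds are
those for parity games.

There is a reason to suspect that the loss is real. Pushdown games are
solved by letting one player promise how a procedure call will end. For a
parity condition, a call is summarized by its return state and by the most
significant priority it has seen. For a Muller condition, the natural
summary contains the \emph{set} of colors seen. A promise is a set of
summaries, so there are doubly exponentially many promises.

We show that a single color is enough. Keep the colors in a list, and let
each call report only the color that stands last in the list among those
it has seen. Then move this color, and no other, to the front. For
example, start with the list $abc$ and suppose that four successive calls
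see the sets $\{a,b\}$, $\{a,b\}$, $\{a,b,c\}$, and $\{a,b\}$. They report
$b$, $a$, $c$, and $b$, and the list becomes $bac$, $abc$, $cab$, and
$bca$. Each report omits something, but a color that keeps being seen
cannot be omitted forever. Moreover, the rule is consistent across nested
calls: a procedure can compute its own report from the reports of the
procedures it has called.

\paragraph{Our contribution.}
We prove that Muller conditions have the same complexity as parity
conditions on each of the classes of arenas above.
\begin{center}
\begin{tabular}{lll}
arena & upper bound via the LAR & this paper\\ \hline
one-counter & \textsc{ExpSpace} & \PSP-complete\\
pushdown & $2$-\EXP & \EXP-complete\\
collapsible pushdown, order $n$ & $(n+1)$-\EXP & $n$-\EXP-complete
\end{tabular}
\end{center}
The upper bounds hold even if the condition is given by a Boolean circuit.
It follows that model checking order-$n$ recursion schemes against
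alternating Rabin, Streett, or Emerson--Lei tree automata is
$n$-\EXP-complete, and that the winner of a pushdown Muller game has a
pushdown strategy of singly exponential size. The lower bounds are
inherited from reachability games; the new results are the upper bounds.

\paragraph{Related work.}
The game of promises is due to Walukiewicz \cite{Wal01}, and our game in
Section~\ref{sec_ticket} is his construction with a different kind of
summary. Storing a promise with each link, and annotating the stack to
recover what was seen since a link was created, are techniques of Hague et
al.\ \cite{HMOS08} and Broadbent et al.\ \cite{BCHMOS21}. The LAR goes
back at least to Gurevich and Harrington \cite{GH82}, see also
\cite{Tho95}. Fearnley and Zimmermann \cite{FZ10} replace the cyclic order
in Zielonka's strategies by a choice based on the recently seen vertices,
which lets a strategy take account of the history that is handed to it.
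Lemma~\ref{lem_compose} uses recency for a similar purpose. Suzuki et al.\
\cite{SFKT17} give a direct practical algorithm for model checking
recursion schemes against Streett automata, which is polynomial in the
size of the scheme when the other parameters are fixed.

Our algorithm for one-counter games combines one-color summaries with three
known ideas: the recursion of McNaughton \cite{McN93} and Zielonka
\cite{Zie98}, partly in fixed point form (cf.\ \cite{HLP24}), the cutting
of a game along small separators \cite{Obd03,FS12}, and the argument that
shows winning regions of pushdown games to be regular \cite{Ser03}.
\medskip

Section~\ref{sec_def} fixes notation and states the results we use.
Section~\ref{sec_old} proves the two properties of one-color summaries. In
Section~\ref{sec_ticket} we use them to remove one level of the stack, and
Section~\ref{sec_main} derives the bounds for pushdown games of every
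order. Section~\ref{sec_oc} treats one-counter games, and
Section~\ref{sec_conc} lists some open questions.

\section{Definitions}
\label{sec_def}

Let $C$ be a finite set of colors and let $k=|C|$. An arena is a countable
directed graph whose edges are colored by $C$ and whose vertices are
divided between Player~$0$ and Player~$1$. A play is a maximal path, built
by letting the owner of the current vertex choose the next edge. A player
who cannot move loses. When we say that an edge ends the play with a
certain winner, we mean that it leads to a dead end of the other player.

A Muller game consists of an arena and a family $\F\subseteq 2^C$.
Player~$0$ wins an infinite play if the set of colors occurring infinitely
often is in $\F$. This condition is prefix independent: removing or adding
a finite prefix does not change the winner. Strategies and winning regions
are defined as usual. All games in this paper have Borel winning
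conditions and are therefore determined \cite{Mar75}.

We assume that $\F$ is given by a Boolean circuit with $k$ inputs. Muller
tables, Rabin and Streett pairs, and Emerson--Lei formulas over the states
or transitions of an automaton are converted to this form in polynomial
time, by giving each transition its own color.

\begin{theorem}[\cite{GH82,Tho95}]
\label{thm_lar}
A Muller condition over $k$ colors is recognized by a deterministic parity
automaton with $k\cdot k!$ states and $2k$ priorities, which can be
computed in time polynomial in $k!$ and the size of the circuit. The
product of a Muller game with this automaton is a parity game with the
same winner. In a finite Muller game, the winner has a finite-state
winning strategy with $k\cdot k!$ memory states.
\end{theorem}

Fix an order $n\ge 1$ and a stack alphabet $\Gamma$. A $0$-stack is a
symbol of $\Gamma$, which may carry a \emph{link} $(e,h)$ with
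$2\le e\le n$ and $h\ge 1$. For $j\ge 1$, a $j$-stack is a non-empty
sequence of $(j-1)$-stacks, called its \emph{elements}. The last element
is the top one. The operations on an $n$-stack are the following.
\begin{itemize}
\item $\pop_j$, for $1\le j\le n$, removes the top element of the top
$j$-stack. It is undefined if this is the only element.
\item $\push_j$, for $2\le j\le n$, duplicates the top element of the top
$j$-stack, including its links.
\item $\push_1^{\gamma}$ appends $\gamma$, without a link, to the top
$1$-stack. The operation $\push_1^{\gamma,e}$ appends $\gamma$ with the
link $(e,h)$, where $h+1$ is the number of elements of the top $e$-stack.
It is undefined if $h=0$.
\item $\rew_\gamma$ replaces the top symbol by $\gamma$ and keeps its link.
\item $\coll$ is defined if the top symbol has a link $(e,h)$. It cuts the
top $e$-stack down to its first $h$ elements.
\end{itemize}

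An \emph{order-$n$ game} $\G$ is given by a finite set $Q$ of states,
divided between the players, an initial state, an initial symbol, a Muller
condition, and a finite set of transitions $(p,\gamma,c,\op,q)$. Its
vertices are the pairs of a state and an $n$-stack, and the play starts
with the stack that holds only the initial symbol. The transition
$(p,\gamma,c,\op,q)$ yields an edge of color $c$ from $(p,s)$ to
$(q,\op(s))$ if $\gamma$ is the top symbol of $s$ and $\op(s)$ is defined.
Order-$1$ games are ordinary pushdown games. We write $|\G|$ for the size
of the description. This model differs from that of \cite{BCHMOS21} only in
conventions (dead ends, the bottom symbol, links of order $1$, colors on
states), and each translates into the other in polynomial time.

\begin{theorem}[\cite{Wal01,HMOS08,BCHMOS21,CW07}]
\label{thm_parity}
For every $n\ge 1$, the winner of an order-$n$ game with a parity
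condition can be determined in $n$-\EXP. The problem is $n$-\EXP-hard
already for reachability conditions.
\end{theorem}

\section{Summarizing a Set of Colors by One Color}
\label{sec_old}

This section makes the reporting rule from the introduction precise and
proves its two properties. A \emph{record} is a list $\ell$ that contains
every color exactly once. Colors nearer to the front are called
\emph{younger}, and colors nearer to the end \emph{older}. We write
$\ell\cdot c$ for the record obtained by moving $c$ to the front. For a
non-empty set $X\subseteq C$, let $\old_\ell(X)$ be the oldest color of
$X$ in $\ell$.

\begin{definition}[Sample]
Let $X_0,X_1,\ldots$ be a finite or infinite sequence of non-empty sets of
colors. Its sample from the record $\ell_0$ is the sequence
$c_0,c_1,\ldots$ given by $c_i=\old_{\ell_i}(X_i)$ and
$\ell_{i+1}=\ell_i\cdot c_i$.
\end{definition}

The first property is that sampling loses nothing in the limit.

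\begin{lemma}
\label{lem_fair}
A color occurs infinitely often in the sample of $X_0,X_1,\ldots$ if and
only if it belongs to infinitely many $X_i$.
\end{lemma}
\begin{proof}
One direction holds because $c_i\in X_i$. For the other, suppose that $c$
belongs to infinitely many $X_i$, but $c_i\neq c$ for all $i\ge i_0$. From
step $i_0$ on, the number of colors older than $c$ never increases. It
decreases whenever $c\in X_i$, since then $c_i$ is older than $c$ and is
moved to the front. This cannot happen infinitely often.
\end{proof}

The second property is that the summary of a sequence can be computed from
the summaries of its parts.

\begin{lemma}
\label{lem_compose}
If $c_0,\ldots,c_m$ is the sample of $X_0,\ldots,X_m$ from $\ell_0$, then
\[\old_{\ell_0}(\{c_0,\ldots,c_m\})=\old_{\ell_0}(X_0\cup\cdots\cup X_m).\]
\end{lemma}
\begin{proof}
Let $c$ be the right-hand side. As $c_i\in X_i$ for all $i$, it suffices
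to show that $c$ occurs in the sample. Let $i$ be minimal with $c\in X_i$.
The color $c$ is not moved before step $i$, so every color that is younger
than $c$ in $\ell_0$ is still younger in $\ell_i$. This applies to all
other colors of $X_i$. Hence $c_i=c$.
\end{proof}

\section{The Ticket Game}
\label{sec_ticket}

Fix an order-$n$ game $\G$. We construct a game $\T$ that has the same
winner and keeps only the top element of the $n$-stack.

We call the elements of the $n$-stack \emph{frames}, and their number the
\emph{height}. A move is a \emph{call} if it adds a frame, that is, if it
uses $\push_n$ with $n\ge2$, or $\push_1^\gamma$ with $n=1$. It is a
\emph{return} if it removes frames, that is, if it uses $\pop_n$, or
$\coll$ along a link $(n,h)$. All other moves are \emph{internal}. They
depend on and change only the top frame, except that $\push_1^{\gamma,n}$
also reads the height.

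\begin{definition}[Ticket]
A promise is a set $R\subseteq Q\times C$. A ticket is a triple
$\tau=(\ell,R,Y)$ of a record, a promise, and a set of colors. It admits
the state $q$ if $Y\neq\emptyset$ and $(q,\old_\ell(Y))\in R$. We write
$\tau+c$ for $(\ell,R,Y\cup\{c\})$.
\end{definition}

A ticket stands for a pending call. It holds the record at the time of the
call, the promise that was made, and the colors reported since then.

The main vertices of $\T$ are the tuples $(p,\ell,\tau,f)$, owned by the
owner of the state $p$. Here $\ell$ is a record, $\tau$ is a ticket or the
symbol $\bot$, and $f$ is a frame in which tickets take the place of the
links $(n,h)$. We put $\bot+c=\bot$, and $f+c$ is obtained by adding $c$
to every ticket in $f$. Internal operations act on $f$ as usual, except
that $\push_1^{\gamma,n}$ is defined if $\tau\ne\bot$, and attaches $\tau$
to the new symbol. The initial vertex consists of the initial state, an
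arbitrary record, $\bot$, and the initial frame.

Every transition $(p,\gamma,c,\op,q)$ such that $\gamma$ is the top symbol
of $f$ gives the following move from $(p,\ell,\tau,f)$.
\begin{itemize}
\item \emph{Internal move.} If $\op(f)$ is defined, there is an edge of
color $c$ to $(q,\ell\cdot c,\tau+c,\op(f)+c)$.
\item \emph{Return.} Let $\tau'=\tau$ if $\op=\pop_n$, and let $\tau'$ be
the ticket of the top symbol if $\op=\coll$. If $\tau'\ne\bot$, there is
an edge that ends the play. Player~$0$ wins if $\tau'+c$ admits $q$, and
Player~$1$ wins otherwise.
\item \emph{Call.} Let $\ell'=\ell\cdot c$, and let $f'$ be the new frame:
$f'=f+c$ if $n\ge2$, and $f'$ is the pushed symbol if $n=1$. An edge of
color $c$ leads to an auxiliary vertex where Player~$0$ chooses a promise
$R$. Then Player~$1$ has two options. He can \emph{enter} the call by
moving to
\[(q,\ \ell',\ (\ell',R,\emptyset),\ f'),\]
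or he can \emph{skip} it with a pair $(r,d)\in R$, by taking an edge of
color $d$ to
\[(r,\ \ell'\cdot d,\ \tau+c+d,\ f+c+d).\]
We call $\ell'$ the record of the call.
\end{itemize}
The edges for promising and for entering have a new neutral color.
Infinite plays are judged by $\F$ after deleting this color. Note that
there are only $2^{k|Q|}$ promises.

To relate the two games, we cut plays of $\G$ into \emph{blocks}. A block
starting at height $m$ is an internal move, or a single call (an
\emph{open call}), or a call followed by an \emph{excursion}. An excursion
is a sequence of moves that ends at height $m$ and stays above $m$ until
then. After an excursion, the stack is the same as before the call.

\begin{definition}[Shadow]
Let $w$ be a finite or infinite path from the initial vertex of $\G$,
factorized into blocks. A shadow of $w$ is a path $w'$ from the initial
vertex of $\T$ that has one segment for each block:
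\begin{itemize}
\item for an internal move, the same transition;
\item for an open call, the same transition, some promise, and entering;
\item for a call followed by an excursion that has color set $X$ and ends
in state $r$, the same transition, some promise, and skipping with
$(r,\old_{\ell'}(X))$, where $\ell'$ is the record of the call.
\end{itemize}
\end{definition}

Suppose that $w$ is finite and ends at height $m$. Then $w$ has $m-1$ open
calls, and the $h$-th of them was made at height $h$. Let $\ell_h$ and
$R_h$ be the record and the promise of this call in $w'$. Let $X_h$ and
$Y_h$ be the sets of non-neutral colors that follow it in $w$ and in $w'$,
respectively. Put $\tau_h=(\ell_h,R_h,Y_h)$ and $\tau_0=\bot$.

\begin{lemma}
\label{lem_shadow}
Let $w'$ be a shadow of $w$.
\begin{enumerate}
\item\label{sh1} If $w$ ends in $(p,s)$ at height $m$, then $w'$ ends in a
vertex $(p,\ell,\tau_{m-1},f)$, where $f$ is the top frame of $s$ with
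each link $(n,h)$ replaced by $\tau_h$. In particular, the same
transitions are available after $w$ and after $w'$.
\item\label{sh2} If a return of color $c$ leads from the end of $w$ to
state $q$ and height $h$, then the same return after $w'$ is won by
Player~$0$ if and only if $(q,\old_{\ell_h}(X_h\cup\{c\}))\in R_h$.
\item\label{sh3} If $w$ is infinite, then $w$ and $w'$ have the same
winner.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove \ref{sh1} by induction on the number of blocks. Each non-neutral
color of $w'$ is added to all tickets, as the definition of $Y_h$
requires. An internal move acts in the same way on both frames, and a new
link $(n,m-1)$ corresponds to the attached ticket $\tau_{m-1}$. An open
call creates the same new frame in both games and installs the ticket
$\tau_m$. A call followed by an excursion restores the top frame, and so
does skipping.

For the other claims, list the singleton $\{c\}$ for each internal move or
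call of color $c$ that starts a block, and list the color set of each
excursion, in the order in which they occur in $w$. By the definition of a
shadow, the non-neutral colors of $w'$ form the sample of this sequence,
and the records in $w'$ are those used for sampling. So \ref{sh3} follows
from Lemma~\ref{lem_fair}. Now apply Lemma~\ref{lem_compose} to the part
of the sequence after the $h$-th open call, extended by $\{c\}$. This gives
\[\old_{\ell_h}(Y_h\cup\{c\})=\old_{\ell_h}(X_h\cup\{c\}).\]
By \ref{sh1}, the return is judged by $\tau_h+c$, which proves \ref{sh2}.
\end{proof}

We can now transfer strategies in both directions.

\begin{lemma}
\label{lem_equiv}
Player~$0$ wins $\G$ if and only if she wins $\T$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a winning strategy in $\G$. While playing $\T$, Player~$0$
maintains a path $w$ that is consistent with $\sigma$ and has the current
path as a shadow. At her main vertices she takes the transition that
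$\sigma$ prescribes after $w$, which is possible by
Lemma~\ref{lem_shadow}.\ref{sh1}. Internal moves and calls of both players
are appended to $w$. At a call with record $\ell'$, she promises the set
of all pairs $(r,\old_{\ell'}(X))$ such that some excursion with color set
$X$ and final state $r$ extends $w$ consistently with $\sigma$. If
Player~$1$ enters, the call becomes an open call. If he skips, she appends
an excursion that witnesses the chosen pair.

Suppose that the play ends with a return, which in $\G$ has color $c$ and
leads to state $q$ and height $h$. The part of $w$ after the $h$-th open
call, together with this return, is an excursion consistent with $\sigma$,
and its color set is $X_h\cup\{c\}$. So
$(q,\old_{\ell_h}(X_h\cup\{c\}))\in R_h$, and she wins by
Lemma~\ref{lem_shadow}.\ref{sh2}. If the play is infinite, she wins by
Lemma~\ref{lem_shadow}.\ref{sh3}.

Conversely, let $\sigma'$ be a winning strategy in $\T$. While playing
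$\G$, Player~$0$ maintains a factorization of the current path $w$ and a
shadow $w'$ that is consistent with $\sigma'$. At her vertices she takes
the transition that $\sigma'$ prescribes after $w'$. An internal move is
appended to $w'$. A call is appended as well, followed by the promise
prescribed by $\sigma'$ and by entering.

Now suppose that either player takes a return of color $c$ to state $q$
and height $h$. Taking it after $w'$ would complete a play consistent with
$\sigma'$, which Player~$0$ wins. By Lemma~\ref{lem_shadow}.\ref{sh2}, the
pair $(q,d)$ with $d=\old_{\ell_h}(X_h\cup\{c\})$ is in $R_h$. She merges
the $h$-th open call and everything after it into one block. She cuts $w'$
back to the promise $R_h$ and appends skipping with $(q,d)$. The result is
a shadow of the new path, and it is consistent with $\sigma'$.

She is never stuck, so consider an infinite play. There are infinitely
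many times $t$ such that the height never again falls below the height at
time $t$. After such a time, only calls made at time $t$ or later are
merged. Hence the factorization and the shadow at time $t$ are prefixes of
all later ones. Their limit is a shadow of the whole play that is
consistent with $\sigma'$, and Player~$0$ wins by
Lemma~\ref{lem_shadow}.\ref{sh3}.
\end{proof}

\section{Solving Pushdown Muller Games of Every Order}
\label{sec_main}

This section proves our first main result.

\begin{theorem}
\label{thm_main}
For every $n\ge1$, determining the winner of an order-$n$ Muller game is
$n$-\EXP-complete. The same holds for Muller tables and for Rabin,
Streett, and Emerson--Lei conditions. A pushdown Muller game $\G$ can be
solved in time $2^{O(k|Q|+k\log k)}\cdot|\G|^{O(1)}$.
\end{theorem}

For $n=1$ the ticket game is finite. For $n\ge2$ it is almost a game of
order $n-1$. The only obstacle is that each move updates all tickets in
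the frame, whereas an automaton can change only the top symbol. We
therefore perform these updates lazily.

\begin{lemma}
\label{lem_lazy}
Fix $n\ge2$. From an order-$n$ game $\G$ one can construct, in time
$2^{O(k|Q|+k\log k)}\cdot|\G|^{O(1)}$, an order-$(n-1)$ Muller game with
$k+1$ colors that has the same winner as $\T$.
\end{lemma}
\begin{proof}
We use the frame $f$ as the stack, and keep $p$, $\ell$, $\tau$, and the
data of the auxiliary vertices in the control state. A symbol with a
ticket is represented by a symbol without a link, labeled by the ticket as
it was when the symbol was pushed. To evaluate a return, we must know
which colors have occurred since then.

For the analysis, give an \emph{age}, which is a set of colors, to every
element of every $j$-stack in $f$, for $1\le j\le n-1$. The initial
elements have empty age, and so has the element that a push operation
appends. The elements nested inside a duplicate inherit the ages of their
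originals. After each move, its color is added to all ages, unless it is
neutral. Nothing else changes an age. Thus the current ticket of a symbol
is its label with the age of the symbol added.

Let $A_j$ be the age of the top element of the top $j$-stack. We maintain
$(A_1,\ldots,A_{n-1})$ in the control state. This suffices, because $A_1$
is the age of the top symbol. Before every push operation, we write this
vector into the top symbol. A symbol that is pushed with a link $(e,h)$,
$e<n$, also stores the set $Z=A_e$. Simulated rewritings preserve all
these labels. The following invariants hold.
\begin{enumerate}
\item[(a)] Let $u'$ lie directly on $u$ in some $j$-stack, and let
$(B_1,\ldots,B_{n-1})$ be the vector in the top symbol of $u$. Then, for
$i\le j$, the top $(i-1)$-stack of $u$ has age $B_i\cup\age(u')$. (For
$i=j$, this stack is $u$ itself.)
\item[(b)] Let the symbol $x$ have the link $(e,h)$ and store $Z$. Then
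$x$ lies above the first $h$ elements of the $e$-stack that contains it,
and element number $h+1$ of this stack has age $Z\cup\age(x)$.
\end{enumerate}
Indeed, (a) is true when $u'$ is pushed on $u$, and (b) is true when $x$
is pushed. Every other new instance is a copy of an existing one, with the
same ages. A color is added to both sides of each equation. Finally, $u$
is not modified while $u'$ lies on it, and element $h+1$ cannot be removed
without removing $x$.

So the vector can be updated as follows. After a push of order $j$, set
$A_j$ to $\emptyset$. After $\pop_j$, read the vector $(B_i)$ in the new
top symbol and replace $A_i$ by $B_i\cup A_j$ for all $i\le j$. After
$\coll$ from a symbol that has a link $(e,h)$ with $e<n$ and stores $Z$,
replace $A_i$ by $B_i\cup Z\cup A_1$ for all $i\le e$. In these formulas
the right-hand sides refer to the old values, and the other entries stay
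unchanged. Then add the color of the move to all entries.

Each move of $\T$ is thus simulated by a bounded number of transitions.
One of them has the color of the move, and the others are neutral. The
intermediate states belong to the player who chose the move, so choosing
an undefined operation merely loses. There are $k!\cdot 2^{k|Q|}\cdot 2^k$
tickets and $2^{k(n-1)}$ vectors, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Lemma~\ref{lem_equiv} it suffices to solve $\T$. If $n=1$, then $\T$
has $2^{O(k|Q|+k\log k)}\cdot|\G|^{O(1)}$ vertices and $k+1$ colors.
Theorem~\ref{thm_lar} turns it into a parity game within the same size
bound and with $O(k)$ priorities. A parity game with $N$ vertices and $d$
priorities can be solved in time polynomial in $N+2^d$ \cite{CJKLS17},
which gives the stated running time.

If $n\ge2$, then Lemma~\ref{lem_lazy} and Theorem~\ref{thm_lar} yield an
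equivalent parity game of order $n-1$ whose size is singly exponential in
$|\G|$. By Theorem~\ref{thm_parity}, it is solved in time $(n-1)$-fold
exponential in its size, and so in time $n$-fold exponential in $|\G|$.

Hardness follows from Theorem~\ref{thm_parity}. If the target states of a
reachability game lead to a single sink with a loop, then reachability is
expressed by a condition of constant size in each of the listed formats.
\end{proof}

We note two consequences. A \emph{pushdown strategy} is a deterministic
pushdown transducer that reads the transitions of the play and outputs the
next transition of its player.

\begin{corollary}
The winner of a pushdown Muller game has a winning pushdown strategy of
size $2^{O(k|Q|+k\log k)}\cdot|\G|^{O(1)}$.
\end{corollary}
\begin{proof}
By swapping the players and complementing $\F$, we may assume that
Player~$0$ wins. In the second half of the proof of Lemma~\ref{lem_equiv},
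take for $\sigma'$ a finite-state strategy given by Theorem~\ref{thm_lar}.
The transducer keeps the last vertex of the shadow and the memory state of
$\sigma'$ in its control state. For each open call, it keeps on its stack
the vertex and the memory state reached after the promise. At a return, it
computes $d$ from the current ticket as in
Lemma~\ref{lem_shadow}.\ref{sh2}, pops the stored pair, and applies the
skipping move.
\end{proof}

\begin{corollary}
For every $n\ge1$, deciding whether the tree generated by an order-$n$
recursion scheme is accepted by an alternating tree automaton with a
Muller condition is in $n$-\EXP. For Rabin, Streett, and Emerson--Lei
automata, the problem is $n$-\EXP-complete.
\end{corollary}
\begin{proof}
An order-$n$ scheme can be translated in polynomial time into an order-$n$
collapsible pushdown automaton that generates the same tree \cite{HMOS08}.
The acceptance game is an order-$n$ game of polynomial size on the product
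of this automaton with the tree automaton. We color a move to a child by
the state of the tree automaton, and all other moves by a marked copy of
that state. The circuit ignores marked colors, unless only marked colors
recur. In that case the scheme diverges, and the winner depends on whether
the state accepts the undefined leaf. Now apply Theorem~\ref{thm_main}.
Hardness holds already for parity automata \cite{Ong06}.
\end{proof}

\section{Solving One-Counter Muller Games}
\label{sec_oc}

A \emph{one-counter game} has the vertices $Q\times\nats$. Its transitions
can test whether the counter is zero, and they change it by at most one.
Theorem~\ref{thm_main} solves these games in exponential time. In this
section we do better.

\begin{theorem}
\label{thm_oc}
Determining the winner of a one-counter Muller game is \PSP-complete. The
same holds for Muller tables and for Rabin, Streett, and Emerson--Lei
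conditions.
\end{theorem}

We first solve games in which the counter is exponentially bounded, by
repeatedly cutting the range of the counter in half. We then remove the
bound, by showing that only polynomially many steps of McNaughton's
algorithm per level of recursion involve unbounded counter values.

Let $\Hc$ be a Muller game, let $B$ be a set of vertices, let $\ell$ be a
record, and let $R\subseteq B\times C$. The game
$\Hc\langle B,\ell,R\rangle$ is played like $\Hc$, but it ends with the
first move that leads to a vertex $u\in B$. Then Player~$0$ wins if
$(u,\old_\ell(X))\in R$, where $X$ is the set of colors of all moves so
far. A play may start in $B$. The next lemma reduces such a game to games
of the same form that are stopped earlier.

\begin{lemma}
\label{lem_cut}
Let $B$ and $S$ be disjoint finite sets of vertices and let $v$ be a
vertex. Whether Player~$0$ wins $\Hc\langle B,\ell,R\rangle$ from $v$ can
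be decided in space polynomial in $|B|$, $|S|$, $k$, and the size of the
circuit, by an algorithm that accesses the arena only through queries of
the form: does Player~$0$ win $\Hc\langle B\cup S,\ell',R'\rangle$ from
$u$, where $u\in S\cup\{v\}$?
\end{lemma}
\begin{proof}
Cut a play after each move into $B\cup S$ and call the finite pieces
obtained in this way \emph{legs}. Let $S^+=S\cup\{v\}$, and let
$c_1,\ldots,c_k$ list the colors of $\ell$ from the oldest to the
youngest. Let $W_j$ be the set of vertices in $S^+$ from which Player~$0$
wins $\Hc\langle B,\ell,R\rangle$ when $c_j$ counts as already seen. We
have to decide whether $v\in W_k$, and we compute $W_1,\ldots,W_k$ in this
order.

Fix $j$. Consider lists $\pi=(d_1,T_1)\cdots(d_m,T_m)$ of distinct colors
$d_i$ and sets $T_i\subseteq S^+$ that begin with
$\pi_j=(c_1,W_1)\cdots(c_{j-1},W_{j-1})$. The game $\K_\pi$ is played like
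$\Hc$, with two additional rules.
\begin{itemize}
\item A leg that ends in $u\in B$ ends the play. If $c_i$ is the oldest
color of this leg in $\ell$, then Player~$0$ wins if and only if
$(u,c_{\min(i,j)})\in R$.
\item A leg that ends in $s\in S$ and contains some $d_i$ ends the play.
Player~$0$ wins if and only if $s\in T_i$ for the least such $i$.
\end{itemize}
Let $Z(\pi)$ be the set of vertices in $S^+$ from which Player~$0$ wins
$\K_\pi$. Then $W_j=Z(\pi_j)$. Indeed, legs that use only
$c_j,\ldots,c_k$ do not change the oldest color seen, and after a leg to
$s\in S$ whose oldest color is $c_i$ with $i<j$, Player~$0$ can win if and
only if $s\in W_i$.

Let $D=C\setminus\{d_1,\ldots,d_m\}$. If $D=\emptyset$, then $\K_\pi$ ends
with the first leg. It is the game $\Hc\langle B\cup S,\ell',R'\rangle$ in
which $\ell'$ lists $d_1,\ldots,d_k$ from the oldest to the youngest, and
\[R'=\{(s,d_i)\mid s\in S\cap T_i\}\cup
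\{(u,d_i)\mid u\in B,\ (u,c_{\min(i,j)})\in R\}.\]
So $Z(\pi)$ is obtained by queries. If $D\ne\emptyset$, we claim that
\[Z(\pi)=\begin{cases}
\nu T.\ \bigcap_{c\in D}Z(\pi\,(c,T)) & \text{if }D\in\F,\\
\mu T.\ \bigcup_{c\in D}Z(\pi\,(c,T)) & \text{if }D\notin\F,
\end{cases}\]
where $\nu$ and $\mu$ denote the greatest and the least fixed point of a
monotone map on the subsets of $S^+$.

Let $D\in\F$. After a leg that does not end the play, the rest is judged
as a new play of $\K_\pi$. Hence a winning strategy completes such legs
only in $Z(\pi)$, which shows $Z(\pi)\subseteq Z(\pi\,(c,Z(\pi)))$ for all
$c\in D$. Conversely, let $T\subseteq Z(\pi\,(c,T))$ for all $c\in D$.
From $T$, Player~$0$ follows a winning strategy for $\K_{\pi(c,T)}$. If
that game ends while $\K_\pi$ continues, then the last leg contains $c$
and ends in $T$. She then starts again with the next color of $D$, in
cyclic order. If she starts again only finitely often, she wins by prefix
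independence. Otherwise exactly the colors of $D$ recur, and she wins as
well. So $T\subseteq Z(\pi)$, and the claim follows. The case $D\notin\F$
is the same argument for Player~$1$, together with determinacy.

The fixed points are nested to depth at most $k$, and iterating one of
them requires storing a color and a constant number of subsets of $S^+$.
\end{proof}

A \emph{ladder game} is a Muller game on $Q\times\nats$ in which every
edge either ends the play or changes the second component by at most one.
In this section, we call that component the height. A ladder game is given
by a subroutine that lists the owner and the edges of a vertex. The space
bounds below do not count the space used by this subroutine.

\begin{lemma}
\label{lem_finite}
A ladder game whose heights are at most $L$ can be solved in space
polynomial in $|Q|$, $k$, $\log L$, and the size of the circuit.
\end{lemma}
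\begin{proof}
Shift the heights to $1,\ldots,L+1$, and let $B_j$ be the set of vertices
whose height is divisible by $2^j$. We solve the games
$\Hc\langle B_j,\ell,R\rangle$ from a vertex $v$ by recursion on $j$. For
$j=0$ they end after one move. For $2^j>L+1$ they coincide with $\Hc$.

Let $j\ge1$, and let $I$ be the smallest interval that has the height of
$v$ in its interior and whose end points are multiples of $2^j$. Plays
from $v$ do not leave $I$. So only the set $B$ of vertices of $B_j$ with
height in $I$ matters, and we store $R$ only for this set. Let $S$ be the
set of vertices of $B_{j-1}\setminus B_j$ with height in $I$. Then
$|B|\le3|Q|$ and $|S|\le2|Q|$, and the queries of Lemma~\ref{lem_cut} are
instances for $j-1$. The recursion has depth $O(\log L)$.
\end{proof}

A ladder game is \emph{$P$-periodic} if, for all $h\ge P$, the owners and
edges at height $h+P$ are those at height $h$, shifted by $P$. For a set
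$U$ of vertices, let $U_h=\{q\mid(q,h)\in U\}$. The set is $P$-periodic if
$U_{h+P}=U_h$ for all $h\ge P$. One-counter games are $1$-periodic. The
\emph{bounded winning region} of a player consists of the vertices from
which that player has a winning strategy that keeps all consistent plays
below one common height. The next lemma shows that this region can be
computed from finite games.

\begin{lemma}
\label{lem_bounded}
Let $\Hc$ be a $P$-periodic ladder game and let
$N=2P\cdot|Q|\cdot k!\cdot2^{k|Q|}$. A vertex of height $h$ is in the
bounded winning region of a player if and only if that player can win from
it while staying below height $h+N+2$.
\end{lemma}
\begin{proof}
By symmetry, consider Player~$0$. Let $\Hc^L$ be the game in which a move
to height $L$ ends the play with a loss for her. For $d\ge1$, let
$f_d(h,q,\ell,R)$ be true if she wins
$\Hc^{h+1+d}\langle Q\times\{h\},\ell,R\rangle$ from $(q,h+1)$, where we
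regard $R$ as a subset of $Q\times C$. By periodicity, $f_d$ is determined
by its values for $h<2P$, so it is a table of $N$ bits. Clearly $f_d$
implies $f_{d+1}$.

To compute $f_{d+1}(h,\cdot)$, apply Lemma~\ref{lem_cut} with
$B=Q\times\{h\}$ and $S=Q\times\{h+1\}$. In a query with parameters
$\ell'$ and $R'$, the first move either ends the play or leads to some
$(q,h+2)$ with some color $c$. In the second case, Player~$0$ can win if
and only if $f_d(h+1,q,\ell',R'')$ holds, where
\[R''=\{(r,e)\mid((r,h+1),\old_{\ell'}(\{c,e\}))\in R'\}.\]
Thus $f_{d+1}=\Phi(f_d)$ for a map $\Phi$ that does not depend on $d$.
Since the tables increase, they are constant from $d=N+1$ on.

Finally, apply Lemma~\ref{lem_cut} to $\Hc^L$ with $B=\emptyset$ and
$S=Q\times\{h\}$. The answers to the queries depend on $L$ only through
$f_{L-h-1}(h,\cdot)$. Hence the winner from height $h$ is the same for all
$L\ge h+N+2$.
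\end{proof}

We also need to store winning regions in small space, and to test
membership in them without repeating the computation that produced them.

\begin{lemma}
\label{lem_desc}
Let $U$ be the winning region or the bounded winning region of a player in
a $P$-periodic ladder game $\Hc$. Then $U$ is $P'$-periodic for a multiple
$P'\le2^{|Q|}P$ of $P$. The pair $(P',U_{P'})$, called a description of
$U$, can be computed in polynomial space from a membership test for $U$.
Given a description, a membership query is answered by solving one ladder
game with heights at most $2P'$, obtained by truncating $\Hc$.
\end{lemma}
\begin{proof}
Fix a height $h$, and modify $\Hc$ by ending the play at every vertex of
height $h$, with a win for the player exactly in $U$. This does not change
the region $U$. Indeed, by prefix independence, a (bounded) winning
strategy visits height $h$ only in $U$. Conversely, the player can
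continue from there with one of finitely many (bounded) winning
strategies.

Hence the part of $U$ above height $h$ is determined by $U_h$ and by the
part of $\Hc$ above $h$. There are $1\le a<b\le2^{|Q|}+1$ with
$U_{aP}=U_{bP}$, and we can find them by membership tests. Then
$U_{h+(b-a)P}=U_h$ for all $h\ge aP$. Let $P'$ be the least multiple of
$(b-a)P$ that is at least $aP$. It satisfies $P'\le(b-1)P$.

To answer a query, use periodicity to make the height smaller than $2P'$.
Then solve the game modified at height $2P'$, using $U_{2P'}=U_{P'}$. Below
this height, all plays of the modified game are bounded.
\end{proof}

We now give the algorithm. Its input is a $P$-periodic ladder game $\Hc$
and a set $D\subseteq C$ that contains the colors of all edges that do not
end the play. Its output is a description of a winning region of $\Hc$. By
determinacy, it does not matter of which player.

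If $D=\emptyset$, every move ends the play and membership is immediate.
Otherwise, let Player~$i$ be the player who loses when exactly the colors
of $D$ recur. For a set $T$ of vertices, let $\Hc[T]$ be the game in which
the play ends at the vertices of $T$ with a win for Player~$i$. Start with
$T=\emptyset$ and repeat the following steps.
\begin{enumerate}
\item\label{st1} Replace $T$ by the bounded winning region of Player~$i$
in $\Hc[T]$.
\item\label{st2} For each $c\in D$, obtain $\Hc_c$ from $\Hc[T]$ by
letting every edge of color $c$ end the play, with a win for Player~$i$ if
and only if its target is in $T$. By a recursive call with
$D\setminus\{c\}$, compute the winning region $U^c$ of Player~$i$ in
$\Hc_c$.
\item\label{st3} If $U^c=T$ for all $c\in D$, return $T$, described as a
winning region of $\Hc$. Otherwise replace $T$ by some $U^c\ne T$.
\end{enumerate}

\begin{lemma}
\label{lem_loop}
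The loop is executed at most $|Q|+1$ times, and it returns the winning
region of Player~$i$ in $\Hc$.
\end{lemma}
\begin{proof}
The set $T$ only grows. It stays inside the winning region of Player~$i$,
because a winning strategy for $\Hc_c$ is winning in $\Hc[T]$, and one for
$\Hc[T]$ can be continued from $T$. Suppose that $U^c=T$ for all $c$. Then
Player~$1-i$ wins every $\Hc_c$ from every vertex outside $T$. He follows
a winning strategy for $\Hc_c$ until an edge of color $c$ is taken. Its
target lies outside $T$, and he continues with the next color of $D$ in
cyclic order. Either he eventually follows a single one of these
strategies, or exactly the colors of $D$ recur. He wins in both cases, so
the returned set is correct.

After step~\ref{st1}, the bounded winning region of Player~$i$ in $\Hc[T]$
is $T$ itself. This is because a bounded strategy meets only finitely many
vertices of $T$, and from each of them it can be continued by a bounded
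strategy. Now let $v\in U^c\setminus T$. A winning strategy from $v$ in
$\Hc_c$ cannot be bounded, as $v$ would then be in $T$. So its plays reach
arbitrarily large heights, and until they end they stay in
$U^c\setminus T$. Heights change by at most one per move. Hence
$U^c\setminus T$ contains a vertex of every sufficiently large height.
After $r$ replacements in step~\ref{st3}, the set $T$ therefore has at
least $r$ vertices of every sufficiently large height, and so $r\le|Q|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_oc}]
Run the algorithm with $P=1$ and $D=C$. It is correct by
Lemma~\ref{lem_loop} and induction on $|D|$. It remains to bound its
space.

Every set $T$ or $U^c$ is stored as a description, together with the game
it refers to. This game is defined from the input game and from sets that
were stored earlier. In step~\ref{st1}, the description is computed by
Lemmas~\ref{lem_finite}, \ref{lem_bounded}, and~\ref{lem_desc}. In
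step~\ref{st2}, the colors are tried one after the other, and only a set
that is used in step~\ref{st3} is kept. Two periodic sets are compared by
testing the heights below twice a common period. The description that is
returned refers only to $\Hc$. So all other data of a recursive call is
discarded when it returns.

The recursion has depth at most $k$, and by Lemma~\ref{lem_loop} each
active call stores $O(|Q|)$ descriptions. If $T$ has the period $P'$, a
multiple of $P$, then $\Hc[T]$ and $\Hc_c$ are $2P'$-periodic. So each
stored description multiplies the period by at most $2^{|Q|+1}$. All
periods are therefore at most $2^{O(k|Q|^2)}$, and all heights that occur
have polynomially many bits.

A membership query runs the algorithm of Lemma~\ref{lem_finite}, whose
subroutine makes membership queries only for sets stored earlier. Hence at
most $O(k|Q|)$ of these computations are nested at any time, and each of
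them needs polynomial space.

For hardness, emptiness of alternating finite automata over a one-letter
alphabet is \PSP-hard \cite{JS07}. It reduces to a one-counter
reachability game: Player~$0$ raises the counter to the length of a word,
and then the acceptance game is played while the counter is decremented.
As before, reachability can be expressed in each of the formats.
\end{proof}

\section{Conclusion}
\label{sec_conc}

We have shown that Muller games are no harder than parity games on
one-counter graphs, on pushdown graphs, and on collapsible pushdown graphs
of every order, up to the usual complexity classes. The exponential that
is lost by the reduction to parity games can be avoided because a call has
to report only one color to its caller.

Several questions remain. Our bound for pushdown games has the term $k|Q|$
in the exponent, and we do not know whether this is optimal. We have
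constructed small strategies only for order $1$. It would be interesting
to carry the construction through to higher orders, and to find a
representation of winning strategies for one-counter games that can be
evaluated in polynomial space. Finally, Lemma~\ref{lem_fair} preserves the
colors that occur infinitely often, but not the colors that occur at all.
Our method therefore does not apply to weak Muller conditions.

\end{document}
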